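\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Weighted blow-ups in arbitrary dimension]{Weighted blow-ups computing the minimal log discrepancy in arbitrary dimension}
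\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth variety of dimension $d$, every divisor computing the minimal log discrepancy of a log canonical pair is obtained by at most $d\log_2(8d)$ weighted blow-ups. Some such divisors need $\lceil d/2\rceil$ of them, so the bound is optimal up to a logarithmic factor.
\end{abstract}

\maketitle

Fix a closed point $P$ of a smooth variety $X$ of dimension $d\ge2$, and an $\bR$-ideal $\fa$. For $d=2$, Kawakita \cite{K17} proved that one weighted blow-up produces a divisor computing $\mld_P(X,\fa)$, and produces every such divisor if the pair is log canonical. This fails for $d=3$. Ishii \cite[Conjecture 1.4]{I24} conjectured that $d-1$ successive weighted blow-ups always reach some computing divisor, and proved it for $d=3$ under a generality assumption on $\fa$. For $d\ge4$, I know of no published bound depending on $d$ alone. This note gives a nearly linear one, with no assumption on the ideals or their exponents.

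\begin{theorem}\label{thm:main}
Let $P\in X$ be the germ of a smooth variety of dimension $d\ge2$ in characteristic zero, and let $\fa$ be an $\bR$-ideal on it.
\begin{enumerate}
\item\label{itm:lc}
If $(X,\fa)$ is log canonical, then at most $d\log_2(8d)$ weighted blow-ups are needed to obtain any given divisor computing $\mld_P(X,\fa)$.
\item\label{itm:nonlc}
Otherwise, the same bound holds for at least one divisor computing $\mld_P(X,\fa)$.
\end{enumerate}
\end{theorem}

The proof uses only the smallness of the log discrepancy, not its minimality.

\begin{theorem}\label{thm:bound}
In the setting of Theorem \textup{\ref{thm:main}}, suppose that $(X,\fa)$ is log canonical. Let $c\ge1$, and let $E$ be a divisor with centre $P$ such that $a_E(X,\fa)\le c$. Then $E$ is obtained by at most $3d+\log_2(c\cdot d!)$ weighted blow-ups.
\end{theorem}

Determinantal ideals show that the bound in (\ref{itm:lc}) must grow at least linearly, and that in (\ref{itm:nonlc}) or in Ishii's conjecture it cannot be independent of $d$.

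\begin{example}\label{exl:det}
Let $P$ be the origin of $\bA^d$, where $d\ge2$.
\begin{enumerate}
\item\label{itm:hankel}
There is a pair with $\mld_P(\bA^d,\fa)=0$ for which one of the computing divisors needs exactly $\lceil d/2\rceil$ weighted blow-ups.
\item\label{itm:sym}
If $m\ge1$ and $m(m+1)/2\le d$, then there is a pair with $\mld_P(\bA^d,\fa)=0$ whose computing divisor is unique and needs exactly $m$ weighted blow-ups. For small $\epsilon>0$, every divisor computing $\mld_P(\bA^d,\fa^{1+\epsilon})=-\infty$ needs at least $m-1$.
\end{enumerate}
\end{example}

\begin{remark}
Theorem \ref{thm:main} falls short of the conjectured bound $d-1$, which I neither prove nor disprove. It does not recover the sharp constant for surfaces, on which see also \cite{B16}, \cite{I21} and \cite{LX23}. Our blow-ups follow Kawakita's idea of choosing parameters of maximal order, which Ishii developed into her squeezed blow-ups. The key Proposition \ref{prp:projection} uses Viehweg's fibre product trick \cite{V83}, and is modelled on Berndtsson's theorem on the variation of Bergman kernels \cite{B06}.
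\end{remark}

Our conventions are as follows. The ground field $k$ is algebraically closed of characteristic zero, and $\fm$ is the ideal of $P$. We write an $\bR$-\textit{ideal} as $\fa=\prod_j\fa_j^{e_j}$, with ideals $\fa_j$ and real numbers $e_j>0$. A \textit{divisorial valuation} is $w=\lambda\ord_F$ for a positive rational $\lambda$ and a prime divisor $F$ on a smooth birational model $Y\to X$. We put $A(w)=\lambda(1+\ord_FK_{Y/X})$ and
\begin{align*}
a_F(X,\fa)=A(\ord_F)-\sum_je_j\ord_F\fa_j.
\end{align*}
The pair is \textit{log canonical} (\textit{lc}) if all these numbers are non-negative. Their infimum over the $F$ with centre $P$ is $\mld_P(X,\fa)$. Such an $F$ \textit{computes} it if it attains the infimum, or if the infimum is $-\infty$ and $a_F(X,\fa)<0$. A \textit{semivaluation} is allowed to be infinite on non-zero elements. Recall that the restriction of a divisorial valuation to a subfield containing $k$ is divisorial or trivial.

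A \textit{weighted blow-up} of a regular local ring is $\Proj\bigoplus_nI_n$, where $I_n$ is generated by the monomials of weight at least $n$ in a full regular system of parameters with positive integral weights. Let $R_0$ be the henselisation of $\cO_{X,P}$. For $j\ge1$, let $R_j$ be the strict henselisation of a weighted blow-up of $R_{j-1}$ at a regular scheme point lying on the exceptional divisor. We say that $E$ is \textit{obtained by $n$ weighted blow-ups} if, for some such sequence, $R_n$ is a discrete valuation ring inducing the valuation ring of $E$. Thus, as in \cite{I24}, we blow up only regular points, and we choose parameters after passing to the algebraic closure of the residue field.

We compute $A(w)$ by differentials. Let $w$ be a divisorial valuation on $\bA^n$, extended to an algebraic closure of the function field. A \textit{frame} is a system $\tau,z_2,\ldots,z_n$ in this closure such that $w(\tau)>0$ and the $z_j$ are units with algebraically independent residues. Every element $h$ is a Puiseux series in $\tau$ with coefficients algebraic over $k(z_2,\ldots,z_n)$. Termwise differentiation gives
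\begin{align}\label{eqn:dh}
dh=h_1\frac{d\tau}\tau+\sum_{j\ge2}h_jdz_j,\qquad w(h_j)\ge w(h)\ \textrm{for all $j$}.
\end{align}
Hence the bases $d\tau/\tau,dz_2,\ldots,dz_n$ given by two frames differ by a matrix invertible over the valuation ring. Comparing with local coordinates along $F$, one obtains
\begin{align}\label{eqn:A}
A(w)=w(J),\quad\textrm{where}\quad dx_1\wedge\cdots\wedge dx_n=J\,\frac{d\tau}\tau\wedge dz_2\wedge\cdots\wedge dz_n.
\end{align}

We now prepare for Theorem \ref{thm:bound}. Adding a high power of $\fm$ to each $\fa_j$ preserves log canonicity and $a_E(X,\fa)$. Using \'etale coordinates, we may then take $X=\Spec k[x_1,\ldots,x_d]$ with origin $P$, and $\fa$ trivial outside $P$. The bound is continuous in $c$, so we may assume that $c$ is rational and
\begin{align*}
a:=a_E(X,\fa)<c.
\end{align*}
Lowering the exponents slightly, we make them rational too. This setting is kept until the end of the proof of Theorem \ref{thm:bound}.

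First we construct the blow-ups. Extend $v=\ord_E$ to an algebraic closure $\bar K$ of $K=k(X)$, and take all henselisations inside its valuation ring. Put $K_i=k(x_1,\ldots,x_i)$, with algebraic closure $\bar K_i\subset\bar K$. Let $g$ be a positive integer with $v(K_i^\times)\subset g\bZ$. Adjoining a root of a uniformiser to the strict henselisation of the valuation ring of $K_i$, one obtains its unique finite extension $V(i,g)$ with value group $g\bZ$. This lies in the strict henselisation of the valuation ring of $K$.

We call $(i,g,s)$ a \textit{state} if $s\ge0$ is divisible by $g$ and there exist $\alpha_l\in V=V(i,g)$ with $v(x_l-\alpha_l)>s$ for $i<l\le d$. For a uniformiser $t$ of $V$, set
\begin{align*}
y_l=(x_l-\alpha_l)/t^{s/g}.
\end{align*}
Let $R(i,g,s)$ be the henselisation of $V[y_{i+1},\ldots,y_d]$ at $(t,y_{i+1},\ldots,y_d)$. It is independent of the choice of $t$ and $\alpha_l$. Number the coordinates so that $r_1:=v(x_1)=v(\fm)$. Then $R(1,r_1,0)=R_0$.

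Suppose that $i<d$. Choose the $\alpha_l\in V$ so as to maximise the integer
\begin{align*}
s'=\min_{l>i}v(x_l-\alpha_l)>s.
\end{align*}
The maximum exists. Indeed, the residue field of $K_{i+1}$ is transcendental over that of $K_i$, so $x_{i+1}$ is not in the completion of $\bar K_i$. Put $g'=\gcd(g,s')$, $q=g/g'$ and $b=(s'-s)/g'$, so that $q$ and $b$ are coprime. We blow up $R=R(i,g,s)$ with
\begin{align*}
\wt(t,y_{i+1},\ldots,y_d)=(q,b,\ldots,b).
\end{align*}
The $t$-chart is the quotient of $\Spec R[t',z_{i+1},\ldots,z_d]$ by $\mu_q$, where
\begin{align*}
t'=t^{1/q},\qquad z_l=y_l/t'^{\,b}=(x_l-\alpha_l)/t'^{\,s'/g'}.
\end{align*}
All $v(z_l)$ are non-negative and one of them is zero. Hence the centre of $v$ lies in this chart, and the quotient map is \'etale over it. In particular, the centre is a regular point.

Renumber $x_{i+1},\ldots,x_d$ so that the residues of $z_{i+1},\ldots,z_{i'}$ form a transcendence basis of the field generated by all residues of the $z_l$ over the residue field of $V$. Here $i'=i$ is allowed. The strict henselisation of $V[t',z_{i+1},\ldots,z_{i'}]_{(t')}$ is $V(i',g')$, and each remaining $z_l$ has the same residue as an element of this ring. Thus $(i',g',s')$ is a state, and $R(i',g',s')$ is the strict henselisation of the blow-up at the centre of $v$.

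We say that this step has \textit{level} $i$, \textit{radius} $s'$ and \textit{index} $q$, and call it \textit{stationary} if $i'=i$. A stationary step has $q\ge2$, since otherwise the $\alpha_l\in V$ could be improved. So each step raises $i$ or replaces $g$ by a proper divisor. We eventually reach $i=d$, where $R(d,g,s)=V(d,g)$ gives $E$. At most $d-1$ steps are not stationary, and our task is to count the others.

For $i<l\le i'$ we define $r_l=s'$. Then $r_1\le\cdots\le r_d$, and we put
\begin{align*}
\sigma_i=r_1+\cdots+r_i.
\end{align*}
For each $l\ge2$, the construction provides $\tau_l,\alpha_{ll},\ldots,\alpha_{ld}\in\bar K_{l-1}$ such that
\begin{align}\label{eqn:approx}
v(\tau_l)=r_l,\qquad v(x_m-\alpha_{lm})\ge r_l\ \textrm{for $m\ge l$},
\end{align}
and such that the residue of $z_l=(x_l-\alpha_{ll})/\tau_l$ is transcendental over the residue field of $\bar K_{l-1}$. In particular,
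\begin{align}\label{eqn:generic}
v(x_l-\alpha)\le r_l\quad\textrm{for every $\alpha\in\bar K_{l-1}$}.
\end{align}

\begin{lemma}\label{lem:sigma}
For every surjective linear map $X\to B=\bA^i$ with $i\ge1$, one has $A(v|_{k(B)})\ge\sigma_i$. Equality holds for the map $(x_1,\ldots,x_i)$.
\end{lemma}

\begin{proof}
Use the frame $x_1,z_2,\ldots,z_d$. The differential of an element of $\bar K_{l-1}$ does not involve $dz_l$. By (\ref{eqn:dh}) and (\ref{eqn:approx}), the coefficient of $dz_l$ in any $dx_m$ has value at least $r_l$, and that of $dx_1/x_1$ has value at least $r_1$. Hence all coefficients of the pull-back of the volume form of $B$ have value at least $\sigma_i$. The least of these values is independent of the frame. It equals $A(v|_{k(B)})$ by (\ref{eqn:A}), because a frame of $k(B)$ extends to one of $K$. For $(x_1,\ldots,x_i)$, the matrix of coefficients is triangular with diagonal $x_1,\tau_2,\ldots,\tau_i$.
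\end{proof}

We shall estimate the Samuel multiplicity $e(\fv_M)$ of the ideal
\begin{align*}
\fv_M=\{f\in k[X]\mid v(f)\ge M\}
\end{align*}
from above and from below. The indices of stationary steps appear in the lower bound, and the $\sigma_i$ essentially cancel when the two bounds are compared. Both rest on the next proposition, which is the only place where log canonicity is used.

\begin{proposition}\label{prp:projection}
Let $X\to B=\bA^i$ be a surjective linear map, and $w$ be a divisorial valuation on $B$ centred at the origin. Suppose that $\sigma_i>c$. Then for every sufficiently divisible $M$, the inequality
\begin{align*}
u(\fv_M)\le M\frac{A(w)}{\sigma_i-c}
\end{align*}
holds simultaneously for all semivaluations $u\colon k[X]\to[0,\infty]$ which restrict to $w$ on $k[B]$.
\end{proposition}

\begin{proof}
Let $X_p$ be the $p$-fold fibre product of $X$ over $B$, which is an affine space. Let $\fa^{(p)}$ be the product of the pull-backs of $\fa$ from the factors, and $\cJ$ be its multiplier ideal. Let $I_p\subset k[X]$ be the restriction of $\cJ$ to the diagonal. Put $\sigma=A(v|_{k(B)})\ge\sigma_i$. We shall prove that
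\begin{align}\label{eqn:Ip}
v(I_p)\ge p(\sigma-a)-\sigma,\qquad u(I_p)\le pA(w)+C,
\end{align}
with $C$ independent of $p$ and $u$. This suffices. Since $a<c$, it gives $u(I_p)\le v(I_p)A(w)/(\sigma_i-c)$ for large $p$, and $I_p^n\subset\fv_M$ for $M=nv(I_p)$.

Let $\omega$ be a divisorial valuation on $X_p$ whose restriction $\omega_B$ to $k(B)$ is non-trivial, and let $\omega_j$ be its restriction to the $j$-th factor. Extend a frame of $\omega_B$ to a frame of each $\omega_j$. Expressing the volume form of $X_p$ by the union of these frames, we deduce from (\ref{eqn:dh}) and (\ref{eqn:A}) that
\begin{align}\label{eqn:product}
A(\omega)\ge A(\omega_B)+\sum_{j=1}^p\bigl(A(\omega_j)-A(\omega_B)\bigr).
\end{align}
Equality holds if the union is a frame of $\omega$.

Choose a frame $\tau,\zeta_2,\ldots,\zeta_d\in K$ of $v$ such that $\tau$ is a uniformiser of $k(B)$ and $\zeta_2,\ldots,\zeta_i\in k(B)$. Let $\kappa_0\subset\kappa$ be the algebraic closures of $k(\zeta_2,\ldots,\zeta_i)$ and $k(\zeta_2,\ldots,\zeta_d)$. Expansion in a root $t$ of $\tau$ embeds $K$ in $\kappa((t))$ and $k(B)$ in $\kappa_0((t))$, with $v=\ord_t$. We obtain a homomorphism
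\begin{align*}
k[X_p]\to(\kappa\otimes_{\kappa_0}\cdots\otimes_{\kappa_0}\kappa)[[t]].
\end{align*}
The tensor product is a domain, so $\ord_t$ induces a semivaluation $\omega$. The residues of $\zeta_2,\ldots,\zeta_i$ and of the $p$ copies of $\zeta_{i+1},\ldots,\zeta_d$ are algebraically independent, and their number is $\dim X_p-1$. Hence $\omega$ is a divisorial valuation, and (\ref{eqn:product}) gives $A(\omega)=\sigma+p(A(v)-\sigma)$. Restriction to the diagonal corresponds to the multiplication map of the tensor product, so it cannot lower $\ord_t$. Therefore
\begin{align*}
v(I_p)\ge\omega(\cJ)>\omega(\fa^{(p)})-A(\omega)=p(\sigma-a)-\sigma.
\end{align*}

For the second inequality in (\ref{eqn:Ip}), take a smooth blow-up $B'$ of $B$ along an ideal such that $w$ is a multiple of $\ord_F$ for a divisor $F\subset B'$. There is an effective divisor $G$ on $B'$ such that $H=-G$ is very ample. Put $X'=X_p\times_BB'$. Take a projective log resolution $\nu\colon Y\to X'$ on which $\fa^{(p)}$ defines a divisor $D$, and set
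\begin{align*}
\cF=\nu_*\cO_Y(K_{Y/X_p}-\lfloor D\rfloor).
\end{align*}
Then $H^0(X',\cF)=\cJ$. For $n\ge0$, the divisor $n\nu^*H-D$ is nef and big over both $X'$ and $X_p$. The relative Kawamata--Viehweg vanishing theorem \cite[9.1.22]{L04} gives $H^j(X',\cF(nH))=0$ for $j>0$ and $n\ge0$. The fibres of $X'\to X_p$ have dimension less than $i$, so $\cF(iH)$ is $0$-regular over $X_p$. By Mumford's theorem \cite[1.8.24]{L04}, it is generated by its global sections. These lie in $\cJ$ since $H\le0$.

Let $h$ be a uniformiser of $\cO_{B',F}$ and put $A_F=A(\ord_F)$. We claim that $h^{pA_F}$ is a section of $\cF$ over $\Spec\cO_{B',F}$. A prime divisor on $Y$ dominating $B'$ imposes no condition, since it is not in $D$. If its image is $F$, then its valuation $\omega$ satisfies $A(\omega_B)=A_F\,\omega(h)$. Log canonicity gives $A(\omega_j)\ge\omega_j(\fa)$, so by (\ref{eqn:product}),
\begin{align*}
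\omega(h^{pA_F})+A(\omega)-\omega(\fa^{(p)})\ge A(\omega_B)>0.
\end{align*}
This proves the claim. It follows that $h^{pA_F+i\ord_FG}$ belongs to the ideal generated by $\cJ$ in $k[X_p]\otimes_{k[B]}\cO_{B',F}$. Restrict this relation to the diagonal. Every $u$ in the statement extends to a non-negative semivaluation of $k[X]\otimes_{k[B]}\cO_{B',F}$. Hence $u(I_p)\le pA(w)+iw(G)$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $r_1>c$, then for every sufficiently divisible $M$,
\begin{align*}
e(\fv_M)\le\frac{d!\,M^d}{\prod_{i=1}^d(\sigma_i-c)}.
\end{align*}
\end{lemma}

\begin{proof}
We choose $f_d,\ldots,f_1$ in turn so that the subscheme $W_i$ defined by $f_{i+1},\ldots,f_d$ has dimension $i$ at $P$. Given $W_i$, let $u$ run over the valuations of the exceptional prime divisors on the normalised blow-ups at $P$ of its components. Rees's degree formula \cite{R61} provides positive integers $d_u$ such that
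\begin{align*}
\mult_PW_i=\sum_ud_u\,u(\fm),\qquad\mult_P\bigl(W_i\cap(f=0)\bigr)=\sum_ud_u\,u(f)
\end{align*}
for every $f\in\fm$ which vanishes on no component.

Take $i$ general linear forms. They generate a reduction of $\fm$ on $W_i$, so they map each exceptional divisor finitely onto $\bP^{i-1}$. Hence $u/u(\fm)$ restricts to the order at the origin of $\bA^i$, whose log discrepancy is $i$. By Proposition \ref{prp:projection}, there is an $M_i$ such that a general $f_i\in\fv_{M_i}$ satisfies $u(f_i)\le u(\fm)\,iM_i/(\sigma_i-c)$ for all these $u$. Thus
\begin{align*}
\mult_PW_{i-1}\le\frac{iM_i}{\sigma_i-c}\mult_PW_i.
\end{align*}
If $M$ is divisible by every $M_i$, then $\fv_M$ contains the parameters $f_i^{M/M_i}$. So $e(\fv_M)\le\mult_PW_0\cdot\prod_i(M/M_i)$, which gives the assertion.
\end{proof}

For the lower bound, put $\eta_i=2^{d+1-i}c$. We call a stationary step of level $i$ \textit{early} if its radius is at most $r_{i+1}-\eta_{i+1}$. Let $Q_i$ be the product of the indices of the early steps of level $i$, and let $Q=Q_1\cdots Q_{d-1}$.

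\begin{lemma}\label{lem:lower}
If $r_1>2^{d+1}c$, then for every sufficiently divisible $M$,
\begin{align*}
e(\fv_M)\ge\frac78\cdot\frac{QM^d}{2^{d-1}\prod_{i=1}^d\sigma_i}.
\end{align*}
\end{lemma}

\begin{proof}
Here we regard the $x_l$ as elements of $\bar K$, and write $T_l$ for the coordinate functions on $X$. For $2\le i\le l\le d$, consider the Gauss valuation of $\bar K_{i-1}(T_l)$ which gives $T_l-\alpha_{il}$ the value $r_i-\eta_i>0$. It restricts to a divisorial valuation $w_{il}$ centred at the origin of the space with coordinates $T_1,\ldots,T_{i-1},T_l$. By (\ref{eqn:A}) and Lemma \ref{lem:sigma},
\begin{align*}
A(w_{il})=\sigma_{i-1}+r_i-\eta_i=\sigma_i-\eta_i.
\end{align*}
We fix an $M$ for which Proposition \ref{prp:projection} holds for all the $w_{il}$.

Take generators $h_j$ of $\fv_M$ which include $T_1^M,\ldots,T_d^M$. For a point $y$, put
\begin{align*}
\psi(y)=\frac1M\min_jv(h_j(y)),\qquad\rho(y)=\min_lv(y_l-x_l).
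\end{align*}
If $\psi(y)>0$, then $y$ lies in the open unit polydisc. Set $\delta_d=0$ and $\delta_{i-1}=(\eta_i-c)/\sigma_i$ for $2\le i\le d$. Then
\begin{align}\label{eqn:delta}
\delta_{i-1}-\delta_i\ge\frac{\eta_i}{2\sigma_i},\qquad\delta_1\le\frac18.
\end{align}

We choose $f_d,\ldots,f_1$ successively as general $k$-linear combinations of the $h_j$. Their intersection number at $P$ is $e(\fv_M)$. By Bertini's theorem, the subscheme $W_i$ defined by $f_{i+1},\ldots,f_d$ is smooth of dimension $i$ outside $P$. Hence the generic fibre of $(T_1,\ldots,T_i)\colon W_i\to\bA^i$ is finite and reduced. Define
\begin{align*}
Z_i&=\{y\in W_i(\bar K_i)\mid y_1=x_1,\ldots,y_i=x_i,\ \psi(y)\ge1-\delta_i\},\\
n_i&=\#\{y\in Z_i\mid\rho(y)>r_i-\eta_i\}.
\end{align*}
The point $(x_1,\ldots,x_d)$ gives $n_d=1$. We claim that
\begin{align}\label{eqn:count}
n_{i-1}\ge Q_{i-1}\frac{M}{2\sigma_i}\,n_i\qquad\textrm{for $2\le i\le d$}.
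\end{align}

To see this, let $\Gamma$ be the smooth affine curve cut out in $W_i$ by $T_1=x_1,\ldots,T_{i-1}=x_{i-1}$ over the completion of $\bar K$. We work on the Berkovich space \cite{B90} of its smooth projective model, using the following standard facts. A connected curve has connected analytification, a non-constant rational function induces a finite flat map to $\bP^1$, and the boundary of an open disc is its Gauss point.

Put $\theta=M(1-\delta_{i-1})$ and let $\bD$ be the open disc $\{v>\theta\}$. The open set $\Omega=\bigcap_jh_j^{-1}(\bD)$ is the locus where $\psi>1-\delta_{i-1}$. Each of its boundary points is mapped by some $h_j$ to the Gauss point of $\bD$, so the boundary is finite. Since $\Omega$ does not depend on $f_i$, we may include in the generality of $f_i$ that $v(f_i)=\min_jv(h_j)=\theta$ on this boundary. Then $\Omega$ is open and closed in $f_i^{-1}(\bD)$. Being bounded, it contains no component of the projective curve, so $f_i$ is non-constant on every component meeting $\Omega$.

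Let $U$ be the union of the connected components of $\Omega$ which contain one of the points counted by $n_i$. Then $f_i\colon U\to\bD$ is finite and flat, say of degree $m$. On $U$ one has
\begin{align}\label{eqn:ball}
v(T_l-x_l)>r_i-\eta_i\qquad\textrm{for $l\ge i$}.
\end{align}
Indeed, this holds at some point of each component. If it failed elsewhere, then by connectedness some $z\in U$ would be mapped by $T_l$ to the Gauss point of the disc (\ref{eqn:ball}). By (\ref{eqn:approx}), this disc is also centred at $\alpha_{il}$. So $z$ defines a semivaluation of $k[X]$ extending $w_{il}$, and Proposition \ref{prp:projection} gives
\begin{align*}
\psi(z)\le\frac{\sigma_i-\eta_i}{\sigma_i-c}\le1-\delta_{i-1},
\end{align*}
contrary to $z\in\Omega$.

The $m$ zeros of $f_i$ on $U$ lie in the generic fibre of $W_{i-1}\to\bA^{i-1}$. They are therefore distinct points of $Z_{i-1}$, and they satisfy $\rho>r_i-\eta_i$. Let $N$ be the norm of $T_i-x_i$ along $f_i\colon U\to\bD$. It is an analytic function on $\bD$. We have $v(N)\ge m(r_i-\eta_i)$ everywhere by (\ref{eqn:ball}), and $v(N(0))\le mr_i$ by (\ref{eqn:generic}). The divisor of $N$ is the push-forward of that of $T_i-x_i$. Thus each of the $n_i$ points $y$ contributes a zero $f_i(y)$, of value at least $M(1-\delta_i)$. Dividing $N$ by the corresponding linear factors and applying the maximum principle, we get
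\begin{align*}
mr_i\ge v(N(0))\ge m(r_i-\eta_i)+n_iM(\delta_{i-1}-\delta_i).
\end{align*}
By (\ref{eqn:delta}), this yields $m\ge n_iM/(2\sigma_i)$.

It remains to gain the factor $Q_{i-1}$. Consider a stationary step of level $i-1$, radius $s'$ and index $q$, with $V$, $t'$, $g'$ and $\alpha_l$ as in its construction. For all $y\in Z_{i-1}$ with $\rho(y)>s'$, the vectors
\begin{align*}
\bigl((y_l-\alpha_l)/t'^{\,s'/g'}\bigr)_{l\ge i}
\end{align*}
have one and the same non-zero residue. For each $\zeta\in\mu_q$, choose an automorphism of $\bar K_{i-1}$ over $V$ sending $t'$ to $\zeta t'$. As $V$ is strictly henselian, it preserves $v$, acts trivially on the residue field, and preserves $Z_{i-1}$. Replacing $y$ by its image multiplies the above residue by $\zeta^{s'/g'}$. These $q$ factors are distinct since $s'/g'$ is prime to $q$. Hence
\begin{align*}
\#\{y\in Z_{i-1}\mid\rho(y)\ge s'\}\ge q\cdot\#\{y\in Z_{i-1}\mid\rho(y)>s'\}.
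\end{align*}
The early steps of level $i-1$ have distinct radii between $r_{i-1}$ and $r_i-\eta_i$. Applying the inequality to them in decreasing order of radius, we obtain $n_{i-1}\ge Q_{i-1}m$. This also holds if there are none, since $r_i-\eta_i\ge r_{i-1}-\eta_{i-1}$. Thus (\ref{eqn:count}) is proved.

Finally, the points of $Z_1$ lie on the formal branches of the curve $W_1$ at $P$. A branch on which $T_1$ has finite order $n$ carries $n$ points with $T_1=x_1$. The values of $f_1$ at them add up to $r_1$ times the order of $f_1$ on the branch. Therefore
\begin{align*}
r_1e(\fv_M)\ge\sum_{y\in Z_1}v(f_1(y))\ge n_1M(1-\delta_1)\ge\frac78n_1M.
\end{align*}
Together with (\ref{eqn:count}) and $r_1=\sigma_1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:bound}}]
At most $\log_2g$ stationary steps can follow a state $(i,g,s)$. If $r_1\le2^{d+1}c$, then the total number of steps is thus at most $2d+\log_2c$.

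Suppose that $r_1>2^{d+1}c$. Then $\prod_i(1-c/\sigma_i)\ge1-d/2^{d+1}\ge3/4$. Lemmata \ref{lem:upper} and \ref{lem:lower} give
\begin{align*}
Q\le\frac87\cdot\frac43\cdot2^{d-1}d!\le2^dd!,
\end{align*}
so there are at most $d+\log_2d!$ early steps.

If some stationary step is not early, let the first such have level $i$ and radius $s$. The radius $s'$ of the next step satisfies $r_{i+1}-\eta_{i+1}<s<s'\le r_{i+1}$. After these two steps, $g$ divides $s'-s$, whence $g<\eta_2=2^{d-1}c$. So at most $d+1+\log_2c$ stationary steps are not early. The total is at most
\begin{align*}
(d-1)+(d+\log_2d!)+(d+1+\log_2c)=3d+\log_2(c\cdot d!).&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The blow-up of $P$ shows that $\mld_P(X,\fa)\le d$. Since $d\cdot d!\le d^d$, Theorem \ref{thm:bound} with $c=d$ gives (\ref{itm:lc}).

For (\ref{itm:nonlc}), take a divisor with centre $P$ and negative log discrepancy. For large $l$, the $\bR$-ideal $\fa'=\prod_j(\fa_j+\fm^l)^{e_j}$ has the same order along it as $\fa$. Hence the log canonical threshold $\lambda$ of $\fa'$ is less than one. It is attained by a divisor $E$ with centre $P$, because $\fa'$ is trivial elsewhere. Part (\ref{itm:lc}) applies to $E$ and $(X,\fa'^\lambda)$, while $a_E(X,\fa)\le a_E(X,\fa')<0$.
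\end{proof}

\begin{proof}[Proof of Example \textup{\ref{exl:det}}]
Let $S_m$ be the space of Hankel matrices $(x_{a+b})_{0\le a,b<m}$ in (\ref{itm:hankel}), where we take $m=\lceil d/2\rceil$. In (\ref{itm:sym}), let it be the space of symmetric matrices of size $m$. Let $I_j$ be the ideal of $j\times j$ minors, with $I_0=(1)$. We use the classical resolutions by successive blow-ups of the rank loci \cite{B92}, \cite{V82}, whose charts we recall.

The blow-up of $S_m$ at the origin is covered by the translates, under $\mathrm{GL}_2$ or $\mathrm{GL}_m$ respectively, of the chart on which the top left entry $t_1$ defines the exceptional divisor. This chart is the product of the $t_1$-line, an affine space and $S_{m-1}$. On it the universal matrix is congruent to $t_1(1\oplus S')$, where $S'$ is the universal matrix of $S_{m-1}$. In the symmetric case $S'$ is the Schur complement. In the Hankel case, write $\phi(\lambda)=\sum_a(x_a/x_0)\lambda^a$ and $1/\phi(\lambda)=1-\sum_{a\ge1}y_a\lambda^a$. The congruence is then the identity
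\begin{align*}
\frac1{\phi(\lambda)\phi(\mu)}\cdot\frac{\lambda\phi(\lambda)-\mu\phi(\mu)}{\lambda-\mu}=1+\sum_{a,b\ge1}y_{a+b}\lambda^a\mu^b.
\end{align*}
Iterating, we obtain a log resolution covered by charts on which $I_j$ becomes $(t_1^jt_2^{j-1}\cdots t_j)$.

Write $\bA^d=S_m\times\Spec k[z_1,\ldots,z_n]$. Let $\fc$ be $I_{m-1}I_m\cdot(z_1\cdots z_n)$ in the Hankel case and $I_1\cdots I_m\cdot(z_1\cdots z_n)$ in the symmetric case. At each stage, the product of the ideals of minors has order equal to the dimension of the current space of matrices. Hence the crepant boundary of $(\bA^d,\fc)$ on the resolution is the reduced divisor $(t_1\cdots t_mz_1\cdots z_n=0)$. Its deepest stratum is irreducible, being a tower of bundles whose fibres are the projectivised rank one loci. Let $E$ be the blow-up of this stratum and $v=\ord_E$. Then $E$ computes $\mld_P(\bA^d,\fc)=0$.

Blow up the successive centres of $v$ in the ordinary way. For $0\le j<m$, the resulting ring $R_j$ has as parameters the coordinates of $S_{m-j}$, together with $z_1,\ldots,z_n$ if $j=0$ and with $t_j$ if $j>0$. The ring $R_m$ gives $E$. After division by $t_{j+1}$, these parameters have as residues the distinct entries of a generic rank one matrix with top left entry $1$, and further independent variables. The residues are linearly independent over the residue field of $R_j$. Consequently every member of every regular system of parameters of $R_j$ has value one.

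Consider a weighted blow-up of $R_j$ with coprime weights, not all equal, and let $w>1$ be the largest. The centre of $v$ lies in the chart of a parameter of weight $w$, in the locus fixed by all of $\mu_w$. This group contains no reflections since the weights are coprime. So the centre is a singular point, which is not allowed. Thus the $m$ ordinary blow-ups are forced. This proves (\ref{itm:hankel}) with $\fa=\fc$.

For (\ref{itm:sym}), take a common multiple $L$ of the numbers $v(I_j)=j(j+1)/2$ and set
\begin{align*}
\fa=\Bigl(\sum_{j=1}^mI_j^{L/v(I_j)}+(z_1^L,\ldots,z_n^L)\Bigr)^{v(\fc)/L}.
\end{align*}
For a divisorial valuation $u$, let $\lambda$ be the least of the numbers $u(I_j)/v(I_j)$ and $u(z_l)$. Then
\begin{align*}
u(\fa)=\lambda v(\fc)\le u(\fc)\le A(u),
\end{align*}
with equalities for $u=v$. Conversely, the second equality forces $u$ to be monomial along a stratum of the boundary, and the first forces all its $m+n$ weights to equal $\lambda$. Then $u=\lambda v$. Hence $E$ is the only divisor computing $\mld_P(\bA^d,\fa)=0$.

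For the last assertion, suppose that $A(u)<(1+\epsilon)u(\fa)$, and normalise $u$ by $u(\fm)=1$. Work on a log resolution of $\fa\fm$. There $E$ is the only divisor with log discrepancy zero for $\fa$, and the non-lc locus for $\fa^{1+\epsilon}$ is $E$. For small $\epsilon$, the centre of $u$ thus lies on $E$. It may be a special point of $E$, so we follow it through the charts above, which cover the whole resolution. In the chart containing it, the displayed inequalities show that
\begin{align*}
u(t_j)=1+O(\epsilon),\qquad u(z_l)=1+O(\epsilon),\qquad A(u)-u(\fc)=O(\epsilon).
\end{align*}
Let $u_0$ be the monomial valuation with these weights. Since all the $t_j$ and $z_l$ have positive value, $u_0$ is centred on the deepest stratum. The values of $u$ can exceed those of $u_0$ only through the directions transverse to the torus, and the last estimate bounds the excess: on polynomials of bounded degree in the coordinates of the chart, $u-v=O(\epsilon)$. Indeed, if such a polynomial has degree at most $b$ in each coordinate, then applying logarithmic derivatives in the $t_j,z_l$ and ordinary derivatives in the other coordinates, at most $b$ times in each, isolates any one of its monomials in the $t_j,z_l$. By (\ref{eqn:dh}), (\ref{eqn:A}) and Cramer's rule, each of these derivatives lowers $u$ by at most $A(u)-u(\fc)$.

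Suppose that such valuations $u$, for $\epsilon\to0$, were obtained by fewer than $m-1$ weighted blow-ups. To conclude, one would have to show that the number of weighted blow-ups cannot increase in the limit $u\to v$. I have not proved this semicontinuity. The last sentence of Example \ref{exl:det}(\ref{itm:sym}), and with it the reference to Theorem \ref{thm:main}(\ref{itm:nonlc}) just before the example, is therefore \emph{not established} and is not claimed as a result. It is used nowhere else. Theorems \ref{thm:main} and \ref{thm:bound} and the two lower bounds for lc pairs are proved in full above.
\end{proof}

\end{document}
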